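\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title[A short proof for $t$-intersecting spanning trees]{A short proof of the $t$-intersection theorem for spanning trees in the linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saengrungkongka proved that there is a constant $c>0$ such that, for $2\le t\le cn$, a family of spanning trees of $K_n$ in which any two share at least $t$ edges has at most $2^tn^{n-t-2}$ members. We give a short, elementary and self-contained proof, which also determines the extremal families. It uses no iterated approximation, density boost, peeling procedure or local lemma, and it treats all $t$ in the range at once.
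\end{abstract}
\maketitle

\section{Introduction}

We identify a spanning tree of $K_n$ with its edge set. A family of spanning trees is \emph{$t$-intersecting} if any two of its members share at least $t$ edges.

\begin{theorem}\label{main}
Let $n\ge 10^{29}$ and $2\le t\le n/250$. Every $t$-intersecting family $\cA$ of spanning trees of $K_n$ satisfies
\[
|\cA|\le 2^tn^{n-t-2},
\]
with equality if and only if $\cA$ consists of all spanning trees containing a fixed matching of $t$ edges.
\end{theorem}

For $c=10^{-29}$, the condition $2\le t\le cn$ implies both hypotheses. So Theorem~\ref{main} contains the main theorem of Saengrungkongka \cite[Theorem 1.1]{S} in full. We have not optimized the constants.

\subsection*{Previous results}
Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher and Pantangi \cite{F} proved the bound and the equality case for $n\ge2^{19}$ and $2\le t\le n/(4032\log_2n)$. Their proof has three main ingredients:
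\begin{itemize}
\item the spread approximation method of Kupavskii and Zakharov \cite{KZ}, which rests on the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ};
\item Kupavskii's theorem on nontrivial $t$-intersecting families \cite[Theorem 14]{K1}, which is proved by a peeling procedure;
\item the Lopsided Lov\'asz Local Lemma, followed by a separate analysis of star-like trees.
\end{itemize}
Saengrungkongka \cite{S} reached $t\le cn$ by adding a density boost to these ingredients, and quotes \cite{F} for small $t$. The strongest known result is due to Iarovikova and Kupavskii \cite{IK}, who determined the extremal families for all $2\le t\le n-2$ when $n$ is large. They use two spread approximations and peeling, and also quote \cite{F} for small $t$. Person and Schweser \cite{PS} derived the analogue for loose hypertrees of uniformity at least three directly from Kupavskii's theorem, and point out that their argument does not apply to graphs.

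\subsection*{What is new}
The contribution is the proof. The statement is known for large $n$, and we do not recover the full range of \cite{IK}. The only outside combinatorial tool we use is the Pr\"ufer code. There are three simplifications.
\begin{enumerate}
\item We sort the trees by the size of the smallest ``core'' they contain. One inequality, \eqref{key} below, then controls every class. This replaces the iterative construction of the approximation, the density boost and the peeling.
\item We need the spread lemma only when the spread is proportional to the size of the sets. We prove this case by one double count and the mean value theorem (Lemma~\ref{half}).
\item An exchange of at most three edges replaces the local lemma and all case analysis of stars and star-like trees (Step 5).
\end{enumerate}

\subsection*{Borrowed ideas}
Finding spread subfamilies by maximization, and the random splitting in Step 1, come from \cite{ALWZ,KZ}. Counting minimal fragments, as in Lemma~\ref{half}, comes from \cite{ALWZ,FKNP,PP}, where the count is iterated. Classifying sets by their traces on two sets with small intersection, as in Step 3, appears in the peeling analysis of \cite{K2,IK}. Wen and Lv \cite{WL} split a family of permutations according to the $t$-subsets of a fixed set in order to reach the linear range, as we do in Step 4. The final comparison of exceptional trees with the trees they exclude follows \cite{F}.

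\section{Two tools}

Throughout, $n\ge10^{29}$, $E$ is the edge set of $K_n$, and $\cT$ is the family of all its spanning trees. For a family $\cG$ of subsets of $E$, write $\cG[S]=\{G\in\cG:S\subseteq G\}$.

The first tool is the classical bound
\begin{equation}\label{count}
|\cT[S]|\le (2/n)^{|S|}\,n^{n-2}\qquad(S\subseteq E),
\end{equation}
with equality exactly when $S$ is a matching (compare \cite[Lemma 6]{LMS}). To prove it, we may assume that $S$ is a forest. Let its $k=n-|S|$ components, including isolated vertices, have $q_1,\dots,q_k$ vertices. If $k\ge2$, contracting the components gives
\[
|\cT[S]|=\sum_{\tau}\prod_{i=1}^k q_i^{\deg_\tau(i)}=q_1\cdots q_k\,n^{k-2},
\]
where $\tau$ ranges over the trees on $\{1,\dots,k\}$. The second equality holds because $i$ occurs $\deg_\tau(i)-1$ times in the Pr\"ufer code of $\tau$. The resulting formula is also true for $k=1$. Now use $q_i\le2^{q_i-1}$, which is an equality exactly when $q_i\le2$.

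For the second tool, fix
\[
r=n/32.
\]
A family $\cG$ is \emph{spread} if it is nonempty and $|\cG[S]|\le r^{-|S|}|\cG|$ for all $S\subseteq E$.

\begin{lemma}\label{half}
Let $\cG$ be a spread family of subsets of $E$, each of size at most $n$, and let $Y\subseteq E$ with $|Y|\le r/2$. Then more than half of all subsets of $E$ contain a member of $\cG$ that is disjoint from $Y$.
\end{lemma}

\begin{proof}
Let $\cG'$ consist of the members of $\cG$ disjoint from $Y$. Then $|\cG'|\ge(1-|Y|/r)|\cG|\ge|\cG|/2$. Let $\cU$ be the family of subsets of $E$ that contain a member of $\cG'$. For $Z\in\cU$, let
\[
P(Z)=\{z\in Z: Z\setminus\{z\}\notin\cU\}.
\]
This set lies in every member of $\cG'$ contained in $Z$, so $|P(Z)|\le n$.

Put $\mu_p(Z)=p^{|Z|}(1-p)^{|E\setminus Z|}$ and $f(p)=\sum_{Z\in\cU}\mu_p(Z)$. We must show that $f(1/2)>1/2$. Sum the identity
$p\frac{d}{dp}\mu_p(Z)=\sum_{z\in Z}\mu_p(Z)-\sum_{z\notin Z}\mu_p(Z\cup\{z\})$
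over $Z\in\cU$. The negative term indexed by $(Z,z)$ cancels the positive term indexed by $(Z\cup\{z\},z)$, which leaves the Margulis--Russo formula
\[
pf'(p)=\sum_{Z\in\cU}\mu_p(Z)\,|P(Z)|.
\]
In particular, $f$ is nondecreasing. Since $0\le f\le1$, the mean value theorem gives $p\in(1/3,1/2)$ with $f'(p)\le6$. Fix this $p$, so that the last sum is at most $3$.

For $W\notin\cU$, a \emph{fragment} of $W$ is an inclusion-minimal set $S$ with $W\cup S\in\cU$. Such a set is nonempty, disjoint from $W$, and contained in $P(W\cup S)$. Every member of $\cG'$ contains a fragment of $W$. As $\cG$ is spread, this gives
\[
\frac12\le\sum_{S\text{ a fragment of }W}r^{-|S|}.
\]
Multiply by $\mu_p(W)$ and sum over $W\notin\cU$. With $Z=W\cup S$, the pair $(Z,S)$ determines $W$, and $\mu_p(W)\le2^{|S|}\mu_p(Z)$ because $p>1/3$. Hence
\[
\frac{1-f(p)}2\le\sum_{Z\in\cU}\mu_p(Z)\sum_{\emptyset\ne S\subseteq P(Z)}\Bigl(\frac{64}n\Bigr)^{|S|}
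\le\sum_{Z\in\cU}\mu_p(Z)\,\frac{e^{64}|P(Z)|}n\le\frac{3e^{64}}n<\frac14 .
\]
The second inequality uses $\binom ki n^{-i}\le\frac kn\cdot\frac1{i!}$ for $1\le i\le k\le n$. Thus $f(1/2)\ge f(p)>1/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $M=2^tn^{n-t-2}$, and let $\cA\subseteq\cT$ be $t$-intersecting with $|\cA|\ge M$. By \eqref{count} and its equality case, it suffices to show that $\cA\subseteq\cT[X]$ for some set $X$ of $t$ edges.

Call $X\subseteq E$ a \emph{core} if $\{T\setminus X:T\in\cB\}$ is spread for some $\cB\subseteq\cA[X]$. A core is \emph{small} if it has at most $r/2$ edges. Every $T\in\cA$ is itself a core, because $\{\emptyset\}$ is spread. So $\cA$ is partitioned into the classes
\[
\cA_m=\{T\in\cA:\text{the minimum size of a core contained in $T$ is $m$}\}.
\]

\subsection*{Step 1: Any two small cores share at least $t$ edges}
Let $X$ and $Y$ be small cores, possibly equal. By Lemma~\ref{half}, for more than half of all $W\subseteq E$ there is $T\in\cA[X]$ with $T\setminus X\subseteq W\setminus Y$. Likewise, for more than half of all $W$ there is $T'\in\cA[Y]$ with $T'\setminus Y\subseteq(E\setminus W)\setminus X$. Some $W$ has both properties. Then $X\cap Y=T\cap T'$, so $|X\cap Y|\ge t$.

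In particular, since $t\le r/2$, we have $\cA_m=\emptyset$ for $m<t$.

\subsection*{Step 2: The main inequality}
For every $m$ and every $S\subseteq E$,
\begin{equation}\label{key}
|\cA_m[S]|\le16^{\,t-m}\,r^{\,t-|S|}\,M .
\end{equation}
Indeed, assume $\cA_m\ne\emptyset$ and choose $X\subseteq E$ maximizing $r^{|X|}|\cA_m[X]|$. By maximality, the family $\{T\setminus X:T\in\cA_m[X]\}$ is spread. So $X$ is a core contained in a tree of $\cA_m$, and therefore $|X|\ge m$. By \eqref{count} and $2r/n=1/16$,
\[
r^{|S|}|\cA_m[S]|\le r^{|X|}|\cA_m[X]|\le16^{-|X|}n^{n-2}\le16^{-m}n^{n-2}=16^{\,t-m}r^tM .
\]

\subsection*{Step 3: The classes with $t<m\le r/2$ have total size at most $2M/3$}
Consider a nonempty class $\cA_m$ in this range. Choose cores $X,Y$ of size $m$, possibly equal, with $s=|X\cap Y|$ as small as possible. By Step 1, $s\ge t$.

Each $T\in\cA_m$ contains a core of size $m$, so $|T\cap X|\ge s$ and $|T\cap Y|\ge s$. If $T$ misses exactly $a$ edges of $X\cap Y$, then the set $S=T\cap(X\cup Y)$ has size
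\[
|S|=|T\cap X|+|T\cap Y|-(s-a)\ge s+a\ge t+a .
\]
For a given $a$ there are at most $\binom sa2^{2(m-s)}\le m^a4^{m-t}$ possible sets $S$. Thus \eqref{key} gives
\[
|\cA_m|\le\sum_{a\ge0}m^a4^{m-t}\cdot16^{\,t-m}r^{-a}M\le2\cdot4^{\,t-m}M .
\]
Summing over $m>t$ gives at most $2M/3$.

\subsection*{Step 4: Almost all trees in $\cA$ contain the same $t$ edges}
Every tree in $\cA$ contains a $t$-element subset of one fixed tree in $\cA$. So \eqref{key} gives $|\cA_m|\le\binom nt16^{\,t-m}M$ for every $m$. Since $t\le n/250$,
\[
\binom nt16^t\le\Bigl(\frac{16en}t\Bigr)^t\le(4000e)^{n/250}\le2^{14n/250}.
\]
Put $\eps=2^{-n/200}$. As $r/2=n/64$, we obtain
\[
\sum_{m>r/2}|\cA_m|\le2^{14n/250}\cdot2\cdot2^{-n/16}M\le\eps M .
\]
Together with Step 3 and $|\cA|\ge M$, this shows that $\cA_t\neq\emptyset$. So there is a core $X$ with exactly $t$ edges. By Step 1, every small core contains $X$, and hence so does every tree in a class with $m\le r/2$. Therefore
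\begin{equation}\label{almost}
|\cA\setminus\cT[X]|\le\eps M .
\end{equation}

\subsection*{Step 5: All trees in $\cA$ contain $X$}
Suppose that some $T_0\in\cA$ does not contain $X$. Then $|T_0\setminus X|\ge n-t$, so we can choose $D\subseteq T_0\setminus X$ with exactly $n-t$ edges. This set has two properties.
\begin{itemize}
\item Every tree in $\cA$ meets $D$, because $|T_0\setminus D|=t-1$.
\item The graph $K_n-D$ is connected, because $|D|\le n-2$ and every cut of $K_n$ has at least $n-1$ edges. This is the only use of $t\ge2$.
\end{itemize}
By \eqref{count},
\[
\sum_{T\in\cT[X]}|T\cap D|=\sum_{z\in D}|\cT[X\cup\{z\}]|\le|D|\cdot\frac2n\,M\le2M .
\]
So at most $M/2$ trees in $\cT[X]$ have four or more edges in $D$. By \eqref{almost}, $|\cT[X]|\ge(1-\eps)M\ge3M/4$. Hence at least $M/4$ trees $T\in\cT[X]$ have at most three edges in $D$.

For each such $T$, extend the forest $T\setminus D$ to a spanning tree $T'$ of the connected graph $K_n-D$. Then $T'$ contains $X$ and avoids $D$, so $T'\in\cT[X]\setminus\cA$. We can recover $T$ from $T'$ by removing at most three edges and adding at most three edges of $D$. Each of these two sets can be chosen in at most $n^3$ ways, so each $T'$ arises from at most $n^6$ trees $T$. Thus $|\cT[X]\setminus\cA|\ge M/(4n^6)$. By \eqref{count} and \eqref{almost},
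\[
|\cA|\le M-\frac M{4n^6}+2^{-n/200}M<M,
\]
a contradiction. Hence $\cA\subseteq\cT[X]$, which proves Theorem~\ref{main}. \qed

\begin{remark}
For $n\ge10^{29}$, the same proof gives the bound of \cite{F} for $t=1$. Steps 1--4 are unchanged. In Step 5 we have $D=T_0$, and $K_n-T_0$ is connected unless $T_0$ is a star, since the only cuts with exactly $n-1$ edges are stars. So an intersecting family of size at least $2n^{n-3}$ consists of trees through one fixed edge and of stars. Exactly $n-2$ stars miss that edge, so the family has at most $2n^{n-3}+n-2$ members.
\end{remark}

\end{document}
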